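\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[letterpaper, margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\score}{\operatorname{score}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\vote}{\mathrm{VOTE}}
\newcommand{\era}{\mathord{?}}

\begin{document}
\title{Decoding Reed-Muller codes over product sets by a majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim and Kopparty showed that polynomials of degree $d<|S|$, evaluated on an arbitrary product set $S^m$, can be decoded from half the minimum distance in polynomial time. We give a short proof of their theorem. To find a coefficient of the message, we decode the axis-parallel lines one direction at a time, overwrite each line with a suitable number of copies of one field element, and take a majority over the grid. The analysis is a one-variable inequality summed over lines. It needs no weighted words, no generalized minimum distance decoding and no recursion on the number of variables.
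\end{abstract}

\section{Introduction}

Two distinct polynomials of low degree disagree on most of a grid, and so a polynomial is determined by a table of its values even when many entries are wrong. This paper is about recovering it efficiently.

Fix a field $\F$, a set $S\subseteq\F$ of size $n$, and integers $m\ge1$ and $0\le d<n$. The Reed-Muller code $\mathcal C$ consists of the functions $S^m\to\F$ given by polynomials in $\F[X_1,\ldots,X_m]$ of total degree at most $d$. For $m=1$ it is a Reed-Solomon code. We write $\Delta(f,g)$ for the fraction of points at which $f$ and $g$ differ. By the Schwartz-Zippel lemma, a nonzero polynomial of degree at most $d$ has at most $dn^{m-1}$ zeros in $S^m$. This bound is attained, so $\mathcal C$ has relative distance $\delta_{\mathcal C}=1-d/n$. A received word is therefore at distance less than $\delta_{\mathcal C}/2$ from at most one codeword, and the decoding problem is to find that codeword.

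\subsection{Our Results}

We give a simpler proof of the main theorem of Kim and Kopparty~\cite{KK}.

\begin{theorem}[Decoding up to half the minimum distance]
\label{thm:main}
Let $\F$ be a finite field, and let $S,m,d$ be as above. A deterministic algorithm, given $r:S^m\to\F$, finds in time $\poly(|S|^m,\log|\F|)$ the polynomial $P$ of degree at most $d$ with
$$\Delta(r,P)<\delta_{\mathcal C}/2,$$
or reports that there is none.
\end{theorem}

The whole proof is in Sections~\ref{sec:prelim} and~\ref{sec:main}. Its one outside ingredient is ordinary Reed-Solomon decoding, which we also prove in the appendix.

The algorithm is designed for simplicity, and for $m>2$ it can be slower than the one in~\cite{KK}. Section~\ref{sec:ext}, which the proof does not use, explains how to get back their running time and their extension to words with uncertainties. We do not reprove their second result, a randomized near-linear time decoder for a slightly smaller radius.

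\subsection{Related work}

\paragraph{Decoding with uncertainties:}
The closest work is~\cite{KK} itself. That proof attaches an uncertainty in $[0,1]$ to every symbol and strengthens the theorem to cover such weighted words. It then inducts on $m$, decoding each weighted line by Forney's generalized minimum distance (GMD) algorithm~\cite{Forney}. The same scheme underlies the decoding of generalized concatenated codes by Blokh and Zyablov~\cite{BZ}; see~\cite{BGG} for an account. Srinivasan, Tripathi and Venkitesh~\cite{STV} gave a cleaner analysis that covers all downset codes, and Bhandari, Harsha, Kumar and Shankar~\cite{BHKS} extended the method to multiplicity codes. Both keep the weights, the induction and the GMD step.

We take two ideas from this line of work: decode a line in order to learn only its top coefficient, and trust the result less when more errors were corrected. The score of Section~\ref{sec:prelim} is Forney's, and the cases in Lemma~\ref{lem:vote} are those of the usual analysis of an inner decoder. Our contribution is to record trust as a \emph{number of copies, written back on the same line}. We have not found this device in earlier work. With it, every intermediate object is an ordinary word on $S^m$ with errors and erasures. The weighted decoder and the strengthened induction are then unnecessary, and the losses in the $m$ directions simply add.

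\paragraph{Majority decoding:}
Finding coefficients from the top down, each by a majority vote, goes back to Reed's algorithm for the binary case~\cite{Reed}. A different kind of voting was introduced by Feng and Rao~\cite{FR}. Geil, Matsumoto and Ruano~\cite{GMR} showed that it applies to polynomial codes on product sets, which gives another route to Theorem~\ref{thm:main}. That route passes to a dual description of the code and votes on unknown entries of a syndrome matrix, and its analysis counts the discrepancies of this matrix. We use none of these notions.

\subsection{Overview of the decoding algorithm}

Measure how well a word fits a polynomial by its \emph{score}: agreements minus disagreements, with erasures counting zero. The hypothesis of Theorem~\ref{thm:main} says exactly that $r$ has score more than $dn^{m-1}$ against $P$.

Take $m=2$, and suppose that $cX^aY^b$ is the lexicographically leading term of $P(X,Y)$. We want $c$. Decode each line in the $X$ direction to a polynomial of degree at most $a$. If the result has score $\sigma>a$, overwrite the line with $\sigma-a$ copies of its $X^a$ coefficient and erase the remaining positions. If decoding fails, erase the whole line.

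Now compare the new array with the coefficient of $X^a$ in $P$. This is a polynomial in $Y$ alone, so it is constant along each line that we overwrote. Whether or not a line was decoded correctly, its score has dropped by at most $a$, and so the total has dropped by at most $an$. Doing the same in the $Y$ direction, with degree $b$, costs at most $bn$ and turns the target into the constant $c$. We started above $dn\ge(a+b)n$, so the score is still positive. Hence $c$ is the majority of the surviving symbols. We subtract $cX^aY^b$ and go on to the next monomial. For general $m$ there are $m$ sweeps instead of two.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} defines the score and recalls Reed-Solomon decoding. Section~\ref{sec:main} gives the algorithm and proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} treats two extensions, and Section~\ref{sec:open} lists some questions.

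\section{Preliminaries}
\label{sec:prelim}

A \emph{word} on a finite set $T$ is a function $w:T\to\F\cup\{\era\}$, where $\era$ denotes an erasure. Its \emph{score} against a function $f:T\to\F$ is
$$\score(w,f)=\#\{t: w(t)=f(t)\}-\#\{t: w(t)\notin\{f(t),\era\}\}.$$
We identify $c\in\F$ with the constant function. Thus $\score(w,c)>0$ means that $c$ fills more than half of the unerased positions of $w$.

\begin{lemma}
\label{lem:two}
If $w$ is a word on $S$ and $p\neq g$ are univariate polynomials of degree at most $k$, then
$$\score(w,p)+\score(w,g)\le 2k.$$
\end{lemma}
\begin{proof}
A point where $p$ and $g$ differ contributes at most $0$ to the sum. There are at most $k$ other points, and each contributes at most $2$.
\end{proof}

In particular, at most one polynomial of degree at most $k$ has score greater than $k$. If $w$ has $\ell$ unerased positions, such a score means fewer than $(\ell-k)/2$ errors among them. So finding this polynomial is the classical problem of decoding a Reed-Solomon code of length $\ell$ up to half its distance.

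\begin{lemma}[Reed-Solomon decoding~\cite{WB,GS}]
\label{lem:rs}
Given a word $w$ on $S$ and $0\le k<n$, one can find the polynomial $g$ of degree at most $k$ with $\score(w,g)>k$, or report that there is none, deterministically with $\poly(n)$ field operations.
\end{lemma}

\section{Reed-Muller Decoding}
\label{sec:main}

A word $r$ without erasures has $\score(r,P)=n^m(1-2\Delta(r,P))$, which exceeds $dn^{m-1}$ exactly when $\Delta(r,P)<\delta_{\mathcal C}/2$. So Theorem~\ref{thm:main} follows from the next statement, by running the algorithm and checking the distance of its output from $r$.

\begin{theorem}
\label{thm:score}
Let $r$ be a word on $S^m$. Algorithm~\ref{alg} uses $\poly(n^m)$ field operations. If a polynomial $P$ of degree at most $d$ satisfies
$$\score(r,P)>dn^{m-1},$$
then the algorithm outputs $P$.
\end{theorem}

\subsection{Outline of Algorithm}

For a word $w$ on $S$ and $0\le k<n$, define a new word $\vote_k(w)$ on $S$ as follows. Use Lemma~\ref{lem:rs} to look for a polynomial $g$ of degree at most $k$ whose score $\sigma=\score(w,g)$ exceeds $k$.
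\begin{itemize}
\item If $g$ exists, write its $X^k$ coefficient in the first $\sigma-k$ positions of $S$ (in any fixed order), and erase the other positions.
\item Otherwise, erase every position.
\end{itemize}

\begin{lemma}
\label{lem:vote}
Let $p$ be any polynomial of degree at most $k$, and let $c$ be its $X^k$ coefficient (possibly zero). Then
$$\score(\vote_k(w),c)\ \ge\ \score(w,p)-k.$$
\end{lemma}
\begin{proof}
If $g$ does not exist, the left side is $0$ and the right side is at most $0$. If $g=p$, both sides equal $\sigma-k$. If $g\ne p$, the left side is at least $k-\sigma$, since only $\sigma-k$ positions are unerased. The right side is then at most $(2k-\sigma)-k=k-\sigma$, by Lemma~\ref{lem:two}.
\end{proof}

A \emph{line in direction $i$} is a subset of $S^m$ obtained by fixing all coordinates except the $i$-th; we identify it with $S$. The $n^{m-1}$ lines in direction $i$ partition $S^m$. For a vector $\be=(e_1,\ldots,e_m)$ of nonnegative integers, write $\bX^{\be}=X_1^{e_1}\cdots X_m^{e_m}$. In the lexicographic order, two such vectors are compared at the first coordinate where they differ.

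\begin{algorithm}[H]
\caption{Decoding Reed-Muller codes by majority vote\label{alg}}
\begin{algorithmic}[1]
\State Input: a word $r$ on $S^m$.
\State $Q\gets0$.
\For{each $\be$ with $e_1+\cdots+e_m\le d$, in decreasing lexicographic order}
  \State $w\gets r-Q$ \quad (erased positions stay erased).
  \For{$i=1,\ldots,m$}
    \State Apply $\vote_{e_i}$ to $w$ on every line in direction $i$, overwriting that line.
  \EndFor
  \State Let $c$ be a most frequent field element in $w$ (take $c=0$ if $w$ is entirely erased).
  \State $Q\gets Q+c\,\bX^{\be}$.
\EndFor
\State Output: $Q$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:score}}

\begin{proof}
\noindent\textbf{Correctness of Algorithm.}
Consider the iteration for $\be$, and assume that the earlier iterations found the correct coefficients of $P$. Then $R=P-Q$ has no monomial lexicographically larger than $\bX^{\be}$. We must show that $c$ is the coefficient of $\bX^{\be}$ in $R$.

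Put $R_0=R$, and let $R_i\in\F[X_{i+1},\ldots,X_m]$ be the coefficient of $X_i^{e_i}$ in $R_{i-1}$. We regard every $R_i$ as a function on all of $S^m$. The constant $R_m$ is the coefficient we want. Let $w_0=r-Q$, and let $w_i$ be the word $w$ after the sweep in direction $i$.

The degree of $R_{i-1}$ in $X_i$ is at most $e_i$, for otherwise $R$ would have a monomial larger than $\bX^{\be}$. So on each line in direction $i$, the function $R_{i-1}$ is a univariate polynomial of degree at most $e_i$, and its $X_i^{e_i}$ coefficient is the constant value of $R_i$ on that line. Summing Lemma~\ref{lem:vote} over these lines gives
$$\score(w_i,R_i)\ \ge\ \score(w_{i-1},R_{i-1})-e_i\,n^{m-1}.$$
Since $\score(w_0,R_0)=\score(r,P)>dn^{m-1}$, we get
$$\score(w_m,R_m)\ >\ (d-e_1-\cdots-e_m)\,n^{m-1}\ \ge\ 0.$$
Hence $R_m$ fills more than half of the unerased positions of $w_m$, and $c=R_m$.

\medskip\noindent\textbf{Runtime of Algorithm.}
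The case $n=1$ is trivial, so assume $n\ge2$, which gives $m\le n^m$. Every $e_i$ is less than $n$, so there are at most $n^m$ iterations. Each one evaluates $Q$ on the grid, makes $mn^{m-1}$ calls to the Reed-Solomon decoder, and finds a most frequent entry in a table of size $n^m$. This is $\poly(n^m)$ field operations in all, and over a finite field each takes time $\poly(\log|\F|)$.
\end{proof}

\section{Two Extensions}
\label{sec:ext}

Lemma~\ref{lem:vote} also gives quick proofs of two known refinements of Theorem~\ref{thm:main}.

\subsection{Other Grids and Other Monomials}

Let the grid be $S_1\times\cdots\times S_m$, and let the code be spanned by the monomials $\bX^{\be}$ with $\be$ in a set $\mathcal M$, where always $e_i<|S_i|$. Put
$$D=\min_{\be\in\mathcal M}\ \prod_{i=1}^m(|S_i|-e_i).$$
For the downset codes of~\cite{STV}, $D$ is the minimum distance. Define the \emph{cost} of a word against a function as its number of positions minus its score, that is, twice the number of errors plus the number of erasures. We claim that Algorithm~\ref{alg}, with $\be$ ranging over $\mathcal M$, finds any codeword of cost less than $D$.

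The last $k$ positions of $\vote_k(w)$ are always erased, and we may drop them. Lemma~\ref{lem:vote} then says that the cost of a line does not increase. So after $m$ sweeps we have an array with $\prod_i(|S_i|-e_i)\ge D$ positions, whose cost against $R_m$ is less than $D$. Its score is positive, and the majority is again correct.

\subsection{Uncertainties and Running Time}

Suppose that each symbol of $w$ carries a weight $\lambda\in[0,1]$, and contributes $\pm\lambda$ to the score. The uncertainty in~\cite{KK} is $1-\lambda$, and their weighted distance is $(n^m-\score(w,P))/2$. Their hypothesis is thus once more $\score(w,P)>dn^{m-1}$.

Lemma~\ref{lem:two} holds for weighted words with the same proof. Lemma~\ref{lem:rs} extends to them by Forney's argument, as follows. Let $w^\theta$ be the unweighted word obtained by erasing the symbols of weight at most $\theta$. Then $\score(w,g)=\int_0^1\score(w^\theta,g)\,d\theta$. So a polynomial $g$ with $\score(w,g)>k$ is found by decoding each of the at most $n$ words $w^\theta$ that are not entirely erased, and checking the results. With a fast Reed-Solomon decoder~\cite{Gao}, this takes $n^2\polylog n$ arithmetic operations.

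Now replace the $\sigma-k$ copies in $\vote_k$ by one symbol of weight $(\sigma-k)/n$, using weight $0$ if $g$ does not exist. Write $P=\sum_kX_1^kP_k(X_2,\ldots,X_m)$. For $k=d,\ldots,0$, having subtracted the terms with larger $k$, sweep in direction $1$. By the proof of Lemma~\ref{lem:vote}, this gives a weighted word on $S^{m-1}$ whose score against $P_k$ exceeds
$$\frac{dn^{m-1}-kn^{m-1}}{n}=(d-k)\,n^{m-2}.$$
As $\deg P_k\le d-k$, we can find $P_k$ and its table of values recursively. When no variables remain, the score is positive and the single symbol is the answer. The number of operations satisfies $T(m)\le n\,T(m-1)+n^{m+2}\polylog n$, so $T(m)\le m\,n^{m+2}\polylog n$.

Up to the normalization of the weights, this is the algorithm of~\cite{KK}. The weights and the GMD step can thus be viewed as a way of compressing the copies to save time.

\section{Open Problems}
\label{sec:open}

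\begin{enumerate}
\item Is there an analogue of Lemma~\ref{lem:vote} for words that also list derivatives? It might shorten the decoding of multiplicity codes in~\cite{BHKS}.

\item Kim and Kopparty ask for list-decoding up to the Johnson radius on arbitrary product sets. Our argument stops at half the distance because each line supports a single value. Can lines usefully divide their copies among several values?
\end{enumerate}

\appendix
\section{Decoding Reed-Solomon Codes with Erasures}

For completeness, we prove Lemma~\ref{lem:rs} by the Berlekamp-Welch method~\cite{WB,GS}.

\begin{proof}
Let $w$ have $\ell$ unerased positions. If $\ell\le k$, no score exceeds $k$. Otherwise put $\tau=\lfloor(\ell-k-1)/2\rfloor$, so that $\score(w,g)>k$ exactly when $g$ has at most $\tau$ errors on these positions. By linear algebra, look for a pair of polynomials $(E,N)\ne(0,0)$ with $\deg E\le\tau$, $\deg N\le\tau+k$, and $N(a)=w(a)E(a)$ at every unerased $a$.

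Suppose that $g$ exists. Then there is a solution: let $E$ be the product of $X-a$ over the errors $a$, and let $N=Eg$. For any solution, $N-Eg$ has degree at most $\tau+k$ and at least $\ell-\tau>\tau+k$ roots. So $N=Eg$, and $E\neq0$. We output $N/E$ if it is a polynomial of degree at most $k$ with score greater than $k$. In every other case we report that there is none.
\end{proof}

\end{document}
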